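\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[all]{xy}

\def\Ho{\operatorname{Ho}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Cocycles without homotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Suppose that $C$ and $D$ are chain complexes of modules. Every
morphism from $C$ to $D$ in the derived category can be written as a
roof
\begin{equation*}
C \xleftarrow{\simeq} E \to D
\end{equation*}
whose left side is a quasi-isomorphism. One usually proves this, and
decides when two roofs give the same morphism, by passing to chain
homotopy classes of maps and verifying the axioms for a calculus of
fractions. Brown \cite{Br} did the same for an arbitrary category of
fibrant objects.

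Jardine \cite{J1} showed that the answer can be stated with no mention
of homotopies. In a model category $\mathcal{M}$, the roofs from $X$
to $Y$, which he calls cocycles, are the objects of a category
$H(X,Y)$. His theorem says that the path components of this category
are exactly the morphisms from $X$ to $Y$ in the homotopy category:
\begin{equation*}
\pi_{0}H(X,Y) \cong [X,Y].
\end{equation*}
The objects $X$ and $Y$ are arbitrary. The assumptions are that
$\mathcal{M}$ is right proper and that finite products preserve weak
equivalences. This is Theorem 2 of \cite{J1}, where it is the basis
for the homotopy classification of torsors, sheaf cohomology classes
and group extensions; see also \cite[Theorem 6.5]{J3}.

Homotopies do appear in Jardine's proof. He first shows that
$\pi_{0}H(X,Y)$ is invariant under weak equivalences in both
variables. This is done by choosing a factorization for each cocycle,
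so one has to check that the choices are compatible with morphisms of
cocycles. He can then take $X$ cofibrant and $Y$ fibrant. A cylinder
argument and two lifts show that homotopy classes of maps $X \to Y$
map onto $\pi_{0}H(X,Y)$, and the proof is completed by Quillen's
theorem \cite{Q} that these homotopy classes compute $[X,Y]$.

There is a second route. As Low points out in the introduction to
\cite{L}, the category $\mathcal{M}$ becomes a category of fibrant
objects once its class of fibrations is enlarged. One can therefore
appeal to Brown's calculus of fractions, or to its higher versions in
\cite{L}, \cite{N} and \cite[Ch.~7]{C}.

The purpose of this paper is to give a proof which needs neither
Quillen's theorem nor Brown's. It starts from the definition of the
homotopy category as a localization, and it involves no homotopy
relation and no cofibrant or fibrant models of $X$ and $Y$. A single
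factorization of the graph of a weak equivalence $\beta$ shows that
the functor $\pi_{0}H(X,-)$ inverts $\beta$. The homotopy category
therefore acts on path components of cocycles, and the required
bijection is given by its action on the identity cocycle of $X$.

The ingredients have earlier sources. The last step is a Yoneda
argument, and is the set-valued form of a theorem of Cisinski
\cite[Theorem 7.2.8]{C}, according to which a suitable colimit of
representable functors computes mapping spaces in a localization as
soon as it inverts the weak equivalences. That theorem and its
generalization by Arakawa, Carranza and Kapulkin \cite[Theorem
2.2]{ACK} are the closest precedents for the method. Factoring the
graph is the idea of Brown's factorization lemma \cite{Br}. Pulling
cocycles back along weak equivalences which are stable under base
change is standard \cite{L}, \cite{N}. Lemma \ref{lem pullback} is
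proved in the manner of Rezk's work on sharp maps \cite[\S 2]{R}, and
it combines right properness with products as Jardine does. Lemma
\ref{lem invariance} is the one-variable case of \cite[Lemma 3]{J1},
with a different proof. The contribution here is to put these ideas
together so that the rest of the machinery is not needed; none of the
results just mentioned is assumed in the proof.

Section 1 contains the complete proof of Jardine's theorem (Theorem
\ref{th main}). Section 2 is independent of model structures, and
records that the same argument applies to categories of fibrant
objects.

\section{Cocycles}

Let $\mathcal{M}$ be a closed model category. We use the following
elementary properties of $\mathcal{M}$ \cite[II.1]{GJ}: finite limits
exist, the weak equivalences include the identities and satisfy the
two of three condition, every map factors as a weak equivalence
followed by a fibration, and pullbacks of fibrations are fibrations.
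The factorizations need not be functorial.

One says that $\mathcal{M}$ is {\it right proper} if the pullback of a
weak equivalence along a fibration is always a weak equivalence. The
weak equivalences are {\it closed under finite products} if $w \times
1_{A}$ is a weak equivalence for every weak equivalence $w$ and every
object $A$.

A {\it cocycle} $(f,g)$ from $X$ to $Y$ is a diagram
\begin{equation*}
X \xleftarrow{f} Z \xrightarrow{g} Y
\end{equation*}
in which $f$ is a weak equivalence. A morphism $(f,g) \to (f',g')$ is
a map $\alpha: Z \to Z'$ with $f'\alpha = f$ and $g'\alpha = g$. Write
$H(X,Y)$ for the resulting category, and $[f,g] \in \pi_{0}H(X,Y)$ for
the path component of $(f,g)$.

Each map $\beta: Y \to Y'$ induces a functor
\begin{equation*}
\beta_{\ast}: H(X,Y) \to H(X,Y'), \qquad (f,g) \mapsto (f,\beta g),
\end{equation*}
and in this way $\pi_{0}H(X,-)$ is a functor on $\mathcal{M}$.

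\begin{example}\label{ex interval}
If $\beta$ is a weak equivalence, one would like to undo
$\beta_{\ast}$ by pulling cocycles back along $\beta$. This already
fails for simplicial sets. If $\beta: \Delta^{0} \to \Delta^{1}$ is
one vertex, then the cocycle $\ast \leftarrow \Delta^{0} \to
\Delta^{1}$ given by the other vertex has empty pullback.
\end{example}

The homotopy category $\Ho(\mathcal{M})$ is the localization of
$\mathcal{M}$ at the weak equivalences, and $[X,Y]$ denotes its
morphisms from $X$ to $Y$. Thus, every morphism of $\Ho(\mathcal{M})$
is a composite of maps of $\mathcal{M}$ and inverses of weak
equivalences, and every functor on $\mathcal{M}$ which inverts the
weak equivalences extends to $\Ho(\mathcal{M})$.\footnote{The category
$H(X,Y)$ is usually large. One can work in a universe in which
$\mathcal{M}$ is small, or regard $\pi_{0}H(X,Y)$ as a class. The
extension just lets a finite zigzag act one arrow at a time, and this
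makes sense for classes.}

If $\alpha: (f,g) \to (f',g')$ is a morphism of cocycles, then $\alpha
f^{-1} = (f')^{-1}$ in $\Ho(\mathcal{M})$, and so $gf^{-1} =
g'(f')^{-1}$. We therefore have a function
\begin{equation*}
\phi: \pi_{0}H(X,Y) \to [X,Y], \qquad \phi[f,g] = gf^{-1}.
\end{equation*}

\begin{theorem}[Jardine]\label{th main}
Let $\mathcal{M}$ be a closed model category which is right proper,
and whose weak equivalences are closed under finite products. For any
two objects $X$ and $Y$ of $\mathcal{M}$, the function $\phi$ is
bijective.
\end{theorem}

The proof rests on two lemmas, in which $\mathcal{M}$ is as in the
theorem. The first supplies weak equivalences for which the problem of
Example \ref{ex interval} does not arise.

\begin{lemma}\label{lem pullback}
Suppose that $(p,r): P \to B \times A$ is a fibration and that $p$ is
a weak equivalence. Then the pullback $p_{Z}: Z \times_{B} P \to Z$ of
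$p$ along any map $Z \to B$ is a weak equivalence.
\end{lemma}

\begin{lemma}\label{lem invariance}
The functor $\pi_{0}H(X,-)$ takes weak equivalences to bijections.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem pullback}]
Factor $Z \to B$ as a weak equivalence $w: Z \to V$ followed by a
fibration $q: V \to B$. All squares in the diagram
\begin{equation*}
\xymatrix{
Z \times_{B} P \ar[r]^{w'} \ar[d]
& V \times_{B} P \ar[r] \ar[d]^{t}
& P \ar[d]^{(p,r)} \\
Z \times A \ar[r]^{w \times 1} \ar[d]
& V \times A \ar[r]^{q \times 1} \ar[d]
& B \times A \ar[d] \\
Z \ar[r]_{w} & V \ar[r]_{q} & B
}
\end{equation*}
are pullbacks, and the vertical composites are $p_{Z}$, $p_{V}$ and
$p$. The map $p_{V}$ is the pullback of the weak equivalence $p$ along
the fibration $q$. The map $w'$ is the pullback of the weak
equivalence $w \times 1$ along the fibration $t$. Both are weak
equivalences by right properness. Since $wp_{Z} = p_{V}w'$, so is
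$p_{Z}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem invariance}]
Let $\beta: Y \to Y'$ be a weak equivalence. Factor its graph
$(\beta,1)$ as
\begin{equation*}
Y \xrightarrow{i} P \xrightarrow{(p,r)} Y' \times Y,
\end{equation*}
with $i$ a weak equivalence and $(p,r)$ a fibration. Then $pi = \beta$
and $ri = 1$, so $p$ and $r$ are weak equivalences.

By Lemma \ref{lem pullback}, pullback along $p$ defines a functor
$p^{\ast}: H(X,Y') \to H(X,P)$, which takes a cocycle $c = (X
\xleftarrow{f} Z \to Y')$ to
\begin{equation*}
X \xleftarrow{fp_{Z}} Z \times_{Y'} P \longrightarrow P.
\end{equation*}
The projection $p_{Z}$ is a morphism $p_{\ast}p^{\ast}c \to c$. For a
cocycle $d = (X \leftarrow Z \xrightarrow{h} P)$, the map $(1,h): Z
\to Z \times_{Y'} P$ is a morphism $d \to p^{\ast}p_{\ast}d$. It
follows that $p_{\ast}$ is bijective on path components.

Interchanging the two factors of $Y' \times Y$ shows that the same is
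true of $r_{\ast}$. It is then true of $i_{\ast}$, because
$r_{\ast}i_{\ast} = 1$, and hence of $\beta_{\ast} =
p_{\ast}i_{\ast}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th main}]
By Lemma \ref{lem invariance}, the functor $\pi_{0}H(X,-)$ extends to
$\Ho(\mathcal{M})$. Write $u_{\ast}$ for its value on a morphism $u$,
and define
\begin{equation*}
\psi: [X,Y] \to \pi_{0}H(X,Y), \qquad \psi(u) = u_{\ast}[1_{X},1_{X}].
\end{equation*}

The identity $\phi(u_{\ast}c) = u \cdot \phi(c)$ holds for maps $u$ of
$\mathcal{M}$ by the definition of $\phi$. It therefore holds for
inverses of weak equivalences (replace $c$ by $u_{\ast}^{-1}c$), and
so for all morphisms of $\Ho(\mathcal{M})$. Taking $c = [1_{X},1_{X}]$
gives $\phi\psi(u) = u$.

Now let $X \xleftarrow{f} Z \xrightarrow{g} Y$ be a cocycle. The map
$f$ is itself a morphism of cocycles $(f,f) \to (1_{X},1_{X})$, so
that $[1_{X},1_{X}] = f_{\ast}[f,1_{Z}]$. Thus
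\begin{equation*}
\psi\phi[f,g] = (gf^{-1})_{\ast}f_{\ast}[f,1_{Z}]
= g_{\ast}[f,1_{Z}] = [f,g]. \qedhere
\end{equation*}
\end{proof}

In contrast with the argument of \cite{J1}, this proof solves no
lifting problems, and cofibrations and colimits play no part in it. It
is valid for any category with weak equivalences and fibrations which
has the properties listed in the first two paragraphs of this section.

\section{Fibrant objects}

Suppose now that $\mathcal{M}$ is a category of fibrant objects in the
sense of Brown \cite{Br}. Then $\mathcal{M}$ has finite products, and
all projections are fibrations. The weak equivalences satisfy the two
of three condition, and the fibrations are closed under composition. A
trivial fibration is a map in both classes. Isomorphisms are trivial
fibrations, and the pullback of a trivial fibration along any map
exists and is a trivial fibration. Finally, every map factors as a
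weak equivalence followed by a fibration \cite[p.~421]{Br}.

Write $H_{t}(X,Y)$ for the full subcategory of $H(X,Y)$ on the
cocycles $(f,g)$ for which $f$ is a trivial fibration.

\begin{theorem}\label{th fibrant}
For all objects $X$ and $Y$ of a category of fibrant objects, the
assignment $(f,g) \mapsto gf^{-1}$ induces bijections
\begin{equation*}
\pi_{0}H(X,Y) \cong [X,Y] \qquad \text{and} \qquad
\pi_{0}H_{t}(X,Y) \cong [X,Y].
\end{equation*}
\end{theorem}

\begin{proof}
The weak equivalences $p$ and $r$ in the proof of Lemma \ref{lem
invariance} are composites of a fibration with a projection, so they
are now trivial fibrations. Their pullbacks therefore exist and are
trivial fibrations. This replaces Lemma \ref{lem pullback}, and it
also shows that $p^{\ast}$ and $r^{\ast}$ preserve the subcategories
$H_{t}$. The cocycles $(1_{X},1_{X})$, $(f,f)$ and $(f,1_{Z})$ belong
to these subcategories if $f$ is a trivial fibration. The proofs of
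Lemma \ref{lem invariance} and Theorem \ref{th main} thus apply to
both $H$ and $H_{t}$.
\end{proof}

Theorem \ref{th fibrant} is known. It follows from Brown's description
of the homotopy category \cite[Theorem 1]{Br}, and versions for
mapping spaces appear in \cite{L} and \cite{N}. For locally fibrant
simplicial sheaves the trivial fibrations are the hypercovers, and the
second bijection is a form of the Verdier hypercovering theorem;
compare \cite{J2}.

\end{document}
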